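\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\var}{\operatorname{var}}

\title[The dichotomy for random Blaschke products]{A short proof of the dichotomy between synchronization and chaos for random Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez-Tokman and Oldfield showed that an admissible random Blaschke product either is eventually expanding on average or has pullback orbits accumulating on the unit circle, and they described its physical measures. In this paper, we derive their theorem from the Schwarz--Pick lemma, the Poisson formula and the ergodic theorems of Birkhoff and Kingman. One assertion, that the absolutely continuous measure has a basin of full measure, needs a separate argument. We supply it when the mean expansion rate is finite, as is assumed in the result on which the original proof rests.
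\end{abstract}

\maketitle

\section{Introduction}

A random composition of circle maps may spread an ensemble of initial conditions over the circle, or collapse it to a point. For Blaschke products, the outcome can be read off from one orbit in the unit disc $D$, because these maps send the Poisson kernel $P_z$ of a point to the Poisson kernel of its image. It is therefore natural to look for proofs that take place inside the disc.

In this paper, we give such a proof of the main theorem of Gonz\'alez-Tokman and Oldfield \cite{GO26}. For a Blaschke product cocycle $(\mathcal T,\sigma,\PP)$, we write
\[
F_{n,\omega}=T^{(n)}_{\sigma^{-n}\omega}=T_{\sigma^{-1}\omega}\circ\cdots\circ T_{\sigma^{-n}\omega},
\]
and $m$ denotes normalized Lebesgue measure on the unit circle $\T$. The remaining terms are defined in Section \ref{prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{GO26}}]\label{main}
An admissible Blaschke product cocycle satisfies exactly one of the following.
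\begin{enumerate}[label=(\arabic*)]
\item It is eventually expanding on average. Then there is a measurable $x:\Omega\to D$ such that, almost surely, $F_{n,\omega}(z)\to x_\omega$ for all $z\in D$. The measure $\mu_\omega=P_{x_\omega}m$ is the only absolutely continuous random invariant measure on $\T$. It is also the only random physical measure, and its basin has full Lebesgue measure.
\item Almost surely, $(F_{n,\omega}(z))_n$ has an accumulation point on $\T$ for every $z\in D$. Suppose further that $\int\log(1-|T_\omega(0)|)\,d\PP>-\infty$ and that, with positive probability,
\[
\lim_{n\to\infty}\frac1n\log(1-|F_{n,\omega}(0)|)\neq0 .
\]
Then there is a measurable $x:\Omega\to\T$ such that, almost surely, $F_{n,\omega}(z)\to x_\omega$ for all $z\in D$ and $m$-a.e.\ $z\in\T$. The measure $\mu_\omega=\delta_{x_\omega}$ is the only random physical measure, and its basin has full Lebesgue measure.
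\end{enumerate}
\end{theorem}

In \cite{GO26}, case (1) is obtained by checking that an iterate of the cocycle is admissible and applying \cite{GO25}, which rests on Buzzi's theorem for random Lasota--Yorke maps \cite{Buzzi}. The dichotomy uses estimates on the zeros of conjugated maps and a theorem of Tischler \cite{Tischler}. Case (2) uses theorems of Gou\"ezel and Karlsson \cite{GK} and of Benini, Evdoridou, Fagella, Rippon and Stallard \cite{BEFRS}. Section \ref{asymptotic} replaces all of this. Its main observation is that expansion on the circle is the same as an inward hyperbolic drift near the circle.

The statement about the basin in case (1) calls for two comments. First, \cite{GO26} refers it to the convergence of pushed-forward densities. That convergence controls the empirical measures $\frac1n\sum_{k<n}\delta_{F_{k,\omega}(z)}$ after averaging over $z$, and no argument is given there for individual $z$. The points $F_{k,\omega}(z)$ do not form an orbit, so the ergodic theorem does not apply. Section \ref{basin} supplies this step, and has no counterpart in \cite{GO26}.

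Second, we take admissibility to include that $\int\log\min_\T|T_\omega'|\,d\PP$ is finite. This is a hypothesis of the theorem from which \cite{GO26} derives case (1) (see \cite[Definition 3.1]{GO25}), although the definition printed in \cite{GO26} excludes only the value $-\infty$. If $+\infty$ is allowed, our proof gives every assertion except the pointwise convergence of the empirical measures in case (1), which we have not been able to prove in that generality. It still shows that no measure other than $\mu$ can be physical, and that $\mu$ is physical in the pushforward sense of \cite[Remark 2.21]{GO26}.

Several of the ideas we use come from earlier work. From \cite{GO26} we keep the diameter argument of Proposition \ref{limit} and the conjugation of the random fixed point to the origin. Proposition \ref{bounded} adapts the stability argument of Loynes for queues \cite{Loynes}. That positive drift and sublinear steps force convergence to the boundary is a standard principle in hyperbolic spaces \cite{Kaimanovich}, and Bourdon, Matache and Shapiro use $L^2$ estimates to study boundary convergence for a single map \cite{BMS}.

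In \cite{Pommerenke}, Pommerenke deduces mixing on the circle from contraction in the disc; \eqref{mixing} and Lemma \ref{correlation} are variants of his results. Ferreira and Nicolau study ergodic averages along forward compositions of inner functions \cite{FN}. For backward compositions we use the variation estimate of Lasota and Yorke \cite{LY}, martingale approximation as in the theory of lacunary series \cite{PS}, and the criterion of Davenport, Erd\H{o}s and LeVeque \cite{DEL}.

Section \ref{asymptotic} proves Theorem \ref{main} apart from the basin in case (1). Section \ref{basin} treats that basin, with the help of two estimates in Appendix \ref{estimates}.

\section{Asymptotic behavior of the cocycle}\label{asymptotic}

\subsection{Notation and preliminaries}\label{prelim}

In this section, we fix terminology and recall the classical facts that we need.

Let $\sigma$ be an invertible ergodic measure-preserving transformation of a probability space $(\Omega,\PP)$. A \emph{Blaschke product cocycle} is a family $\mathcal T=(T_\omega)$ of nonconstant finite Blaschke products depending measurably on $\omega$, with $T^{(n)}_\omega=T_{\sigma^{n-1}\omega}\circ\cdots\circ T_\omega$. For such a product $B$, put $\beta(B)=\log\min_\T|B'|$.

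\begin{definition}
The cocycle is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $\PP(\deg T_\omega\ge2)>0$;
\item $\int(\log\deg T_\omega-\beta(T_\omega))\,d\PP<\infty$;
\item $\int\log^+\big(\int_\T|T_\omega''/(T_\omega')^2|\,dm\big)\,d\PP<\infty$; and
\item $\beta(T_\omega)$ is integrable.
\end{enumerate}
It is \emph{eventually expanding on average} if
\[
\Lambda:=\lim_{n\to\infty}\frac1n\int\beta(T^{(n)}_\omega)\,d\PP>0 .
\]
\end{definition}

We never use (A3), and throughout Section \ref{asymptotic} we use only $\int\beta(T_\omega)\,d\PP>-\infty$ from (A4). Since $\beta(A\circ B)\ge\beta(A)+\beta(B)$, Kingman's theorem shows that $\Lambda$ exists and that $\frac1n\beta(T_\omega^{(n)})\to\Lambda$ almost surely.

\begin{definition}
A measurable family $\mu=(\mu_\omega)$ of probability measures on $\T$ is a \emph{random invariant measure} if $(T_\omega)_*\mu_\omega=\mu_{\sigma\omega}$ almost surely. Its \emph{basin} at $\omega$ is the set of $z\in\T$ for which $\frac1n\sum_{k=0}^{n-1}\delta_{F_{k,\omega}(z)}\to\mu_\omega$ weakly. It is \emph{physical} if its basin almost surely has positive Lebesgue measure.
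\end{definition}

Let $d_D$ be the hyperbolic distance, and put
\[
\rho(z)=d_D(0,z)=\log\frac{1+|z|}{1-|z|},\quad
P_z(\zeta)=\frac{1-|z|^2}{|\zeta-z|^2},\quad
\phi_z(w)=\frac{w+z}{1+\bar zw}.
\]
The maximum and minimum of $P_z$ on $\T$ are $e^{\pm\rho(z)}$. Also $\phi_z^{-1}=\phi_{-z}$, and $|\phi_{-z}'|=P_z$ on $\T$. Every nonconstant finite Blaschke product $B$ has the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item (Schwarz--Pick.) $B$ does not increase $d_D$, and it strictly decreases the distance between distinct points if $\deg B\ge2$. In particular, $\rho(B(z))\le\rho(z)+\rho(B(0))$.
\item (L\"owner.) $B_*(P_zm)=P_{B(z)}m$. This is the Poisson formula applied to $u\circ B$ with $u$ harmonic.
\item On $\T$ we have $|B'(\zeta)|=\zeta B'(\zeta)/B(\zeta)>0$, and this is the radial derivative of $|B|$. Hence $\rho(r\zeta)-\rho(B(r\zeta))\to\log|B'(\zeta)|$ as $r\to1$, uniformly in $\zeta\in\T$.
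\end{enumerate}
By (B2), $P_{B(0)}(w)=\sum_{B(\zeta)=w}1/|B'(\zeta)|$ for $w\in\T$. Taking the maximum gives $\rho(B(0))\le\log\deg B-\beta(B)$. Thus
\[
a(\omega):=\rho(T_\omega(0))
\]
is integrable by (A2), and $a(\sigma^{-n}\omega)=o(n)$ almost surely.

\subsection{Pullback limits}

In this section, we show that expansion keeps pullback orbits bounded and that bounded orbits converge. Let
\[
\Omega_b=\{\omega:\sup_n\rho(F_{n,\omega}(0))<\infty\}.
\]
Since $F_{n+1,\sigma\omega}=T_\omega\circ F_{n,\omega}$, we have $\sigma\Omega_b\subseteq\Omega_b$, so $\PP(\Omega_b)$ is $0$ or $1$.

\begin{proposition}\label{bounded}
If $\Lambda>0$, then $\PP(\Omega_b)=1$.
\end{proposition}

\begin{proof}
Choose $N$ with $\int\beta(T^{(N)}_\omega)\,d\PP>0$, and for $R>0$ put
\[
g(R,\omega)=\sup_{\rho(z)\ge R}\big(\rho(T^{(N)}_\omega(z))-\rho(z)\big).
\]
By (B1), $-R\le g(R,\omega)\le\sum_{i=0}^{N-1}a(\sigma^i\omega)$. By (B3), $g(R,\omega)$ decreases to $-\beta(T^{(N)}_\omega)$ as $R\to\infty$. By monotone convergence, we may fix $R$ with $\int g(R,\omega)\,d\PP<0$.

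Put $B_j=T^{(N)}_{\sigma^{-jN}\omega}$, $g_j=g(R,\sigma^{-jN}\omega)$ and $a_j=\sum_{(j-1)N<i\le jN}a(\sigma^{-i}\omega)$. Considering separately $\rho(z)\ge R$ and $\rho(z)<R$, we get
\[
\rho(B_j(z))\le\max\{\rho(z)+g_j,\ R+a_j\}.
\]
If $kN\le n<(k+1)N$, then $F_{n,\omega}(0)=B_1\circ\cdots\circ B_k(w)$ with $\rho(w)\le a_{k+1}$. Iterating the inequality gives
\[
\rho(F_{n,\omega}(0))\le R+\sup_{j\ge0}\,(g_1+\cdots+g_j+a_{j+1}).
\]
By Birkhoff's theorem for $\sigma^{-N}$, which need not be ergodic, $(g_1+\cdots+g_j)/j$ converges to a function with negative integral. Since $a_j=o(j)$, the supremum is finite almost everywhere on the set where this function is negative. So $\PP(\Omega_b)>0$.
\end{proof}

\begin{proposition}\label{limit}
If $\PP(\Omega_b)=1$, there is a measurable $x:\Omega\to D$ such that, almost surely, $F_{n,\omega}(z)\to x_\omega$ for all $z\in D$ and $T_\omega(x_\omega)=x_{\sigma\omega}$.
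\end{proposition}

\begin{proof}
Fix $z\in D$ and put $\delta(\omega)=\limsup_{j,k\to\infty}d_D(F_{j,\omega}(z),F_{k,\omega}(0))$. For $\omega\in\Omega_b$, both sequences stay in a compact subset of $D$. They therefore have accumulation points $u,v\in D$ with
\[
\delta(\sigma\omega)=d_D(T_\omega(u),T_\omega(v))\le d_D(u,v)\le\delta(\omega).
\]
As $\delta\circ\sigma$ and $\delta$ have the same law, equality holds almost surely, and $\delta$ is constant. When $\deg T_\omega\ge2$, equality forces $u=v$. Hence $\delta=0$ by (A1).

Taking $z=0$ shows that $F_{n,\omega}(0)$ converges to some $x_\omega\in D$. Taking $z$ in a countable dense set and using (B1) gives the same limit for every $z$. The last claim follows from $F_{n+1,\sigma\omega}=T_\omega\circ F_{n,\omega}$.
\end{proof}

\subsection{Characterization of eventual expansion on average}

In this section, we prove that a random fixed point in $D$ forces $\Lambda>0$. We use the following form of the Schwarz lemma, in which $\kappa(z)=|z|/(1-|z|)$.

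\begin{lemma}\label{schwarz}
Let $S$ be a finite Blaschke product with $S(0)=0$, and put $\lambda(S)=2/(1+|S'(0)|)$. Then $\kappa\circ S\le\kappa/\lambda(S)$ on $D$, and $|S'|\ge\lambda(S)\ge1$ on $\T$. If $\deg S\ge2$, then $\lambda(S)>1$.
\end{lemma}

\begin{proof}
In degree one, $S$ is a rotation. Otherwise, $S(z)/z$ is a nonconstant Blaschke product, so $c=|S'(0)|<1$, and (B1) gives $|S(z)|\le r(r+c)/(1+cr)$ for $|z|=r$. This rearranges to
\[
\kappa(S(z))\le\frac{r+c}{1+r}\,\kappa(z)\le\frac{1+c}{2}\,\kappa(z).
\]
Letting $r\to1$ gives the bound on $\T$.
\end{proof}

Given a measurable $x:\Omega\to D$ with $T_\omega(x_\omega)=x_{\sigma\omega}$, define
\[
S_\omega=\phi_{x_{\sigma\omega}}^{-1}\circ T_\omega\circ\phi_{x_\omega},
\qquad \gamma=\int\log\lambda(S_\omega)\,d\PP .
\]
Each $S_\omega$ fixes the origin, and $0<\gamma\le\log2$ by (A1).

\begin{proposition}\label{converse}
If such an $x$ exists, then $\Lambda\ge\gamma>0$.
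\end{proposition}

\begin{proof}
Since $T^{(n)}_\omega=\phi_{x_{\sigma^n\omega}}\circ S^{(n)}_\omega\circ\phi_{x_\omega}^{-1}$, Lemma \ref{schwarz} gives
\[
\beta(T^{(n)}_\omega)\ge\sum_{k=0}^{n-1}\log\lambda(S_{\sigma^k\omega})-\rho(x_\omega)-\rho(x_{\sigma^n\omega}).
\]
The law of $\rho(x_{\sigma^n\omega})$ does not depend on $n$. Divide by $n$ and take limits in probability.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

In this section, we combine the three propositions and identify the measures.

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{bounded}, \ref{limit} and \ref{converse}, $\Lambda>0$ if and only if $\PP(\Omega_b)=1$, and then all pullback orbits in $D$ converge to $x_\omega\in D$. Otherwise $\PP(\Omega_b)=0$. Since $\rho(F_{n,\omega}(z))\ge\rho(F_{n,\omega}(0))-\rho(z)$, almost surely all pullback orbits then accumulate on $\T$. This proves the dichotomy.

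\medskip\noindent\textbf{(1)} The measure $\mu_\omega=P_{x_\omega}m$ is invariant by (B2). We claim that, almost surely, every probability measure $\nu\ll m$ satisfies
\begin{equation}\label{mixing}
\|(F_{n,\omega})_*\nu-\mu_\omega\|\to0
\quad\text{and}\quad
\|(T^{(n)}_\omega)_*\nu-\mu_{\sigma^n\omega}\|\to0
\end{equation}
in total variation. For $z\in D$ we have $d_D(F_{n,\omega}(z),x_\omega)\to0$. By Lemma \ref{schwarz} and Birkhoff's theorem, we also have
\[
d_D(T^{(n)}_\omega(z),x_{\sigma^n\omega})=\rho\big(S^{(n)}_\omega(\phi_{x_\omega}^{-1}(z))\big)\to0 .
\]
Harnack's inequality gives $\|P_u-P_v\|_1\le e^{d_D(u,v)}-1$, so \eqref{mixing} holds for $\nu=P_zm$ by (B2). The Poisson kernels span a dense subspace of $L^1(m)$, because a bounded function with zero Poisson integral vanishes. Pushforwards do not increase total variation, so the claim follows.

If $(\nu_\omega)$ is invariant and absolutely continuous, the second limit in \eqref{mixing} gives $\|\nu_{\sigma^n\omega}-\mu_{\sigma^n\omega}\|\to0$. The law of this quantity does not depend on $n$, so $\nu_\omega=\mu_\omega$ almost surely.

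If $(\nu_\omega)$ is physical, average the empirical measures over its basin with respect to $m$. The averages tend to $\nu_\omega$ by dominated convergence, and to $\mu_\omega$ by the first limit in \eqref{mixing}. So again $\nu_\omega=\mu_\omega$. That the basin of $\mu$ has full measure is Proposition \ref{full} below.

\medskip\noindent\textbf{(2)} By (B1), $\rho(F_{n,\omega}(0))$ is subadditive over $\sigma^{-1}$, so $\frac1n\rho(F_{n,\omega}(0))$ converges almost surely to a constant $\alpha\ge0$. Since $\rho(w)+\log(1-|w|)$ is bounded, the hypothesis says that $\alpha>0$. Write $F_n=F_{n,\omega}$. On $\T$, this function has modulus one and mean $F_n(0)$, so
\[
\varepsilon_n:=\|F_n-F_n(0)\|_{L^2(m)}=(1-|F_n(0)|^2)^{1/2}=e^{-\alpha n/2+o(n)} .
\]
The Poisson formula gives
\begin{equation}\label{poisson}
|F_n(z)-F_n(0)|\le e^{\rho(z)}\varepsilon_n\qquad(z\in D).
\end{equation}
Take $z=T_{\sigma^{-n-1}\omega}(0)$, for which $F_n(z)=F_{n+1}(0)$ and $\rho(z)=o(n)$. We find that $\sum_n|F_{n+1}(0)-F_n(0)|<\infty$, so $F_n(0)$ has a measurable limit $x_\omega\in\T$. By \eqref{poisson}, $F_n\to x_\omega$ on $D$. Since $\sum_n\varepsilon_n^2<\infty$, also $F_n\to x_\omega$ almost everywhere on $\T$.

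Continuity of $T_\omega$ on $\overline D$ gives $T_\omega(x_\omega)=x_{\sigma\omega}$. Thus $(\delta_{x_\omega})$ is invariant and its basin has full measure, which excludes any other physical measure.
\end{proof}

\section{The basin of the absolutely continuous measure}\label{basin}

In this section, we assume $\Lambda>0$ and prove that the points $F_{k,\omega}(z)$ equidistribute for almost every $z\in\T$. The reason is that, near a typical $z$, most pairs of the maps $F_{k,\omega}$ oscillate on very different scales.

For integers $i$ and $j\le k$, put
\begin{gather*}
S_i=S_{\sigma^{-i}\omega},\qquad d_i=\deg S_i,\qquad \psi_i=\phi^{-1}_{x_{\sigma^{-i}\omega}},\\
S_{j,k}=S_{j+1}\circ\cdots\circ S_k,\qquad \lambda_{j,k}=\lambda(S_{j+1})\cdots\lambda(S_k).
\end{gather*}
Then $F_{k,\omega}=\phi_{x_\omega}\circ S_{0,k}\circ\psi_k$. Each $S_{j,k}$ preserves $m$, and satisfies the two bounds of Lemma \ref{schwarz} with constant $\lambda_{j,k}$. By (A2) and (A4), $\eta_i:=1+\log d_i$ is integrable. Birkhoff's theorem gives, almost surely,
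\begin{equation}\label{birkhoff}
\lambda_{0,i}=e^{\gamma i+o(i)},\qquad d_i=e^{o(i)},\qquad \eta_1+\cdots+\eta_i=O(i)
\end{equation}
as $i\to\infty$, and likewise for negative indices.

We first show that the scale of oscillation depends little on $z$.

\begin{lemma}\label{variance}
Almost surely, there are numbers $v_n$ with $\sum_nv_n/n^3<\infty$ such that $\operatorname{Var}_m(\log|S_{l,k}'|)\le v_n$ whenever $0\le l\le k\le n$.
\end{lemma}

\begin{proof}
With $Y_i=\log|S_i'|$, we have $\log|S_{l,k}'|=\sum_{l<i\le k}Y_i\circ S_{i,k}$. The covariance of the terms with indices $j\le i$ is $\operatorname{Cov}_m(Y_j\circ S_{j,i},Y_i)$. By Cauchy--Schwarz and Lemmas \ref{derivative} and \ref{correlation}, its modulus is at most $C\eta_i\eta_j\min\{1,d_i\lambda_{j,i}^{-1/3}\}$ for an absolute constant $C$. So we may take
\[
v_n=2C\sum_{i=1}^n\eta_i\xi_i,\qquad
\xi_i=\sum_{j=-\infty}^{i}\eta_j\min\{1,d_i\lambda_{j,i}^{-1/3}\},
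\]
and it suffices to prove $\sum_{i\ge1}\eta_i\xi_i/i^2<\infty$. By \eqref{birkhoff},
\[
\xi_i\le\sum_{j=1}^i\eta_j+d_i\lambda_{0,i}^{-1/3}\sum_{j\le0}\eta_j\lambda_{j,0}^{-1/3}=O(i).
\]
The sequence $(\eta_i,\xi_i)$ is stationary, so for each integer $K\ge1$,
\[
\int\sum_{i\ge1}\frac{\eta_i\xi_i}{i^2}\mathbf 1_{\{\xi_i\le Ki\}}\,d\PP
=\int\eta_0\xi_0\sum_{i\ge\xi_0/K}\frac1{i^2}\,d\PP\le2K\int\eta_0\,d\PP<\infty .
\]
Almost surely, some $K$ makes all the indicators equal to one.
\end{proof}

We will use Burkholder's inequality \cite{Burkholder}: there is an absolute constant $C$ such that every finite sequence of real martingale differences $Z_t$ satisfies $\|\sum_tZ_t\|_4\le C\|(\sum_tZ_t^2)^{1/2}\|_4$.

\begin{proposition}\label{full}
Almost surely, the basin of $\mu_\omega=P_{x_\omega}m$ has full Lebesgue measure.
\end{proposition}

\begin{proof}
Since $\mu_\omega=(\phi_{x_\omega})_*m$, we must show that $(S_{0,k}(\psi_k(z)))_k$ is equidistributed for $m$-a.e.\ $z$. We identify $\T$ with $\mathbb R/\mathbb Z$, so that $|B'|$ is the derivative of the circle map $B$. We write $\var$ for total variation on $\T$, and $V(B)=\var(1/|B'|)$.

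Fix an integer $R\ge1$. Call $k$ \emph{good} if $\rho(x_{\sigma^{-k}\omega})\le\log R$ and $j\le R(1+\log\lambda_{k,k+j})$ for all $j\ge0$. This is a condition on $\sigma^{-k}\omega$ whose probability tends to one as $R\to\infty$, by \eqref{birkhoff}. Almost surely, the density of good $k$ equals that probability. Let $f$ be $\cos2\pi p\theta$ or $\sin2\pi p\theta$, with $p\ge1$ an integer. By Weyl's criterion, it suffices to show that
\[
A_n:=\frac1n\sum_{1\le k\le n,\ k\text{ good}}f\circ S_{0,k}\circ\psi_k\to0\qquad m\text{-a.e.}
\]

Fix a typical $\omega$ and let $n$ be large. Constants $C,c>0$ may depend on $\omega$, $R$ and $f$. Put
\[
l=\lfloor\sqrt n\rfloor,\qquad q=3^ld_1\cdots d_l,\qquad g=f\circ S_{0,l},\qquad U_k=S_{l,k}\circ\psi_k .
\]
From now on, $j$ and $k$ range over the good indices in $(l,n]$. Thus $nA_n$ differs from $\sum_kg\circ U_k$ by at most $l$. We have $l\le\log q\le Cl$ and $\var g\le C3^{-l}q$. Also $1/R\le|\psi_k'|\le R$, so $(U_k)_*m\le Rm$. Lemma \ref{correlation}, with $h$ the indicator of an arc, shows that $g$ has a primitive $G$ on $\T$ with $\|G\|_\infty\le Ce^{-cl}$.

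If $B_*m\le Km$, the chain rule gives $V(A\circ B)\le KV(A)+V(B)/\min|A'|$. Apply this repeatedly, with $K=1$ for the maps $S_i$ and $K=R$ for $\psi_k$. Lemma \ref{derivative} and \eqref{birkhoff} yield, uniformly in $k$,
\[
V(U_k)\le C\Big(1+\sum_{i>l}\frac{d_i}{\lambda_{l,i-1}}\Big)
=C\Big(1+\lambda_{0,l}\sum_{i>l}\frac{d_i}{\lambda_{0,i-1}}\Big)=e^{o(l)} .
\]

\smallskip\noindent\textbf{Step 1 (Splitting by scale).} Let $\tau_k=\log_q|U_k'|$. For integers $|t|\le n$, put
\[
\chi_{k,t}=\max\{0,1-|\tau_k-t|\},\qquad u_{k,t}=\chi_{k,t}\cdot(g\circ U_k).
\]
Since $\tau_k\ge-\log R$, we have $\sum_t\chi_{k,t}=1$ outside $\{\tau_k>n\}$. By Markov's inequality, this set has measure at most $q^{-n}\deg U_k\le e^{-n}$.

Let $E_t$ be conditional expectation on the standard partition of $\T$ into $q^t$ equal arcs, with $E_t=E_0$ for $t<0$. Put $\Delta_t=E_{t+2}-E_{t-1}$. We claim that
\begin{equation}\label{approx}
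\|u_{k,t}-\Delta_tu_{k,t}\|_4\le Ce^{-cl}.
\end{equation}
Drop the indices. As a function of $s=1/|U'|$, the cutoff $\chi$ is supported in $[q^{-t-1},q^{1-t}]$ and has derivative at most $1/s$ in modulus. Hence $\var\chi\le q^{t+1}V(U)$, $\var(s\chi)\le2V(U)$ and $s\chi\le q^{1-t}$. Since $|U'|\le q^{t+1}$ on the support of $\chi$,
\[
\|u-E_{t+2}u\|_1\le q^{-t-2}\var u\le q^{-1}\big(V(U)+R\var g\big)\le Ce^{-cl}.
\]
Next, write $u=(G\circ U)'\,s\chi$ and integrate by parts on each arc of the partition defining $E_{t-1}$. There are no boundary terms if $t\le1$. In all cases,
\[
\|E_{t-1}u\|_1\le\|G\|_\infty\big(2q^{t-1}q^{1-t}+2V(U)\big)\le Ce^{-cl}.
\]
As $|u-\Delta_tu|\le3$, these two bounds give \eqref{approx} with a smaller $c$.

Put $h_t=\sum_ku_{k,t}$. By \eqref{approx}, $\sum_t\|h_t-\Delta_th_t\|_4\le Cn^2e^{-cl}=o(1)$. In each residue class of $t$ modulo $3$, the functions $\Delta_th_t$ are martingale differences. Burkholder's inequality therefore gives
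\begin{equation}\label{square}
\Big\|\sum_kg\circ U_k\Big\|_4\le C\Big\|\Big(\sum_th_t^2\Big)^{1/2}\Big\|_4+o(1)\le C\|M\|_2^{1/2}+o(1),
\end{equation}
where $M(z)$ counts the pairs $(j,k)$ with $|\tau_j(z)-\tau_k(z)|\le2$. Here we used that $\sum_t\chi_{j,t}\chi_{k,t}$ is at most one, and vanishes for all other pairs.

\smallskip\noindent\textbf{Step 2 (Counting pairs).} Put $\ell_k=\int\log|S_{l,k}'|\,dm$ and $X_k=\log|U_k'|-\ell_k$. By Lemma \ref{variance}, $\|X_k\|_2\le\sqrt{Rv_n}+\log R$. For $j<k$, since $j$ is good,
\[
\ell_k-\ell_j=\int\log|S_{j,k}'|\,dm\ge\log\lambda_{j,k}\ge\frac{k-j}{R}-1 .
\]
So every pair counted by $M$ satisfies
\[
|k-j|\le R\big(1+2\log q+2\max\{|X_j|,|X_k|\}\big).
\]
Assigning each pair to the index with the larger $|X|$, we get $M\le C\sum_k(l+|X_k|)$. Hence $\|M\|_2^2\le Cn^2(n+v_n)$, and \eqref{square} gives
\[
\|A_n\|_4^4\le C(n+v_n)/n^2 .
\]

\smallskip\noindent\textbf{Step 3 (Convergence).} By Lemma \ref{variance}, $\sum_n|A_n(z)|^4/n<\infty$ for $m$-a.e.\ $z$. We also have $|A_{n+1}-A_n|\le2/n$. So if $|A_n(z)|\ge\varepsilon$, then $|A_i(z)|\ge\varepsilon/2$ for $n\le i\le(1+\varepsilon/4)n$. These terms contribute to the series at least a positive constant depending only on $\varepsilon$. This can happen for only finitely many $n$, so $A_n(z)\to0$.
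\end{proof}

\appendix
\section{Estimates for Blaschke products fixing the origin}\label{estimates}

The following two estimates are used only in Section \ref{basin}. In both, $S$ is a finite Blaschke product with $S(0)=0$.

\begin{lemma}\label{derivative}
Let $d=\deg S$ and $Y=\log|S'|$ on $\T$. Then $\|Y\|_2\le2(1+\log d)$, the Fourier coefficients of $Y$ satisfy $|\hat Y(p)|\le2d/|p|$ for $p\ne0$, and $\var(1/|S'|)\le2d$.
\end{lemma}

\begin{proof}
We have $Y\ge0$ and $\int e^Ydm=d$. Hence $m(Y>\log d+s)\le e^{-s}$, and $\|Y\|_2\le\log d+\sqrt2$.

The function $S'$ is a quotient of polynomials of degree at most $2d$ with no zeros on $\T$. For $b\notin\T$, the $p$th Fourier coefficient of $\log|\zeta-b|$ has modulus at most $1/(2|p|)$. This gives the second bound.

By (B3), $|S'|$ agrees on $\T$ with a rational function of degree at most $2d$. So $1/|S'|$ either is constant or takes each value at most $2d$ times. Its values lie in $(0,1]$, which gives the third bound.
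\end{proof}

\begin{lemma}\label{correlation}
Suppose $\kappa\circ S\le\kappa/\lambda$ with $\lambda\ge1$. Let $f,h\in L^2(m)$ be real, with $\int f\,dm=0$ and $|\hat h(p)|\le K/|p|$ for $p\neq0$. Then
\[
\Big|\int h\cdot(f\circ S)\,dm\Big|\le13K\lambda^{-1/3}\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Since $S$ preserves $m$, we may assume by density that $\|f\|_2=1$ and $f=2\operatorname{Re}Q$, where $Q$ is a polynomial with $Q(0)=0$. Then $\|Q\|_2\le1$, so $|Q|\le\kappa$ on $D$. Write $Q\circ S=\sum_{p\ge1}b_pz^p$, where $\sum|b_p|^2\le1$. Cauchy's estimate on $|z|=p/(p+1)$ gives $|b_p|\le ep/\lambda$. For any integer $J\ge1$, use this bound for $p\le J$ and Cauchy--Schwarz for $p>J$. The modulus of the integral is at most
\[
2K\sum_{p\ge1}\frac{|b_p|}{p}\le2K\Big(\frac{eJ}{\lambda}+J^{-1/2}\Big).
\]
Take $J=\lceil\lambda^{2/3}\rceil$.
\end{proof}

\end{document}
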